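\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\eg}{eg}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dof}{dof}

\begin{document}

\title[Graphs on surfaces and 3-rigidity]{Graphs on surfaces, the double banana and 3-rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a $(3,6)$-tight graph on a closed surface of Euler genus $g\geq 1$ has at most $g-1$ internal degrees of freedom when placed generically in $\bR^3$, and that this bound is attained on every such surface. On the torus and the Klein bottle a $(3,6)$-tight graph is minimally 3-rigid exactly when none of its $(3,6)$-tight subgraphs has a separating pair of vertices. Moreover the double banana is the only minor-minimal flexible circuit, so that $(3,6)$-tightness characterises minimal 3-rigidity in a minor-closed class if and only if the class omits this one graph. The proofs use the recently established rank formula for the 3-dimensional rigidity matroid.
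\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph whose generic bar-joint frameworks in $\bR^3$ are minimally rigid. Then $G$ satisfies Maxwell's counting condition, that is, $G$ is $(3,6)$-tight. The converse holds for planar graphs, by Gluck \cite{glu}, and for graphs in the projective plane, by Kastis and Power \cite{kas-pow}. It fails on all the remaining closed surfaces, since each of them carries the double banana graph. We determine here the largest possible failure on every surface, we characterise minimal rigidity on the torus and the Klein bottle, and we identify the largest minor-closed class in which the converse is true.

For $G=(V,E)$ write $r(G)$ for the rank of the rigidity matrix of a generic framework $(G,p)$ in $\bR^3$. The graph is \emph{independent} if $r(G)=|E|$. When $|V|\geq 3$ it has $\dof(G)=3|V|-6-r(G)$ \emph{degrees of freedom}. It is \emph{3-rigid} if $\dof(G)=0$, and \emph{minimally 3-rigid} if it is also independent. A graph is \emph{$(3,6)$-sparse} if each subgraph with $n\geq 3$ vertices has at most $3n-6$ edges, and is \emph{$(3,6)$-tight} if in addition $|V|\geq 3$ and $|E|=3|V|-6$. The \emph{Euler genus} of a closed connected surface is $2$ minus its Euler characteristic.

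\begin{thm}\label{t:genus}
Let $\M$ be a closed surface of Euler genus $g\geq 1$ and let $G=(V,E)$ be a $(3,6)$-sparse graph which embeds in $\M$. Then
\[
r(G)\geq |E|-(g-1).
\]
In particular, if $G$ is $(3,6)$-tight then $\dof(G)\leq g-1$. For every $\M$ there is a $(3,6)$-tight graph for which equality holds.
\end{thm}

For $g=1$ this gives the theorem of Kastis and Power, extended from tight graphs to sparse graphs. For $g=2$ we can say precisely when the extra degree of freedom is present.

\begin{thm}\label{t:torus}
Let $G$ be a graph which embeds in the torus or the Klein bottle. Then $G$ is independent (respectively, minimally 3-rigid) if and only if $G$ is $(3,6)$-sparse (respectively, $(3,6)$-tight) and each of its $(3,6)$-tight subgraphs with at least $4$ vertices is $3$-connected.
\end{thm}

This criterion fails on every surface of larger Euler genus (Example \ref{e:three}). For the third result let $B_k$ be the graph formed from $k$ disjoint triangles by adding two nonadjacent vertices $u,v$, each joined to all of the other $3k$ vertices. The \emph{double banana} is $B_2$.

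\begin{thm}\label{t:minor}
Let $G$ be a graph with no double banana minor. Then $G$ is independent if and only if it is $(3,6)$-sparse, and $G$ is minimally 3-rigid if and only if it is $(3,6)$-tight.
\end{thm}

As $B_2$ is $(3,6)$-tight and not 3-rigid, neither equivalence holds in any larger minor-closed class. The class in Theorem \ref{t:minor} contains all projective plane graphs, all graphs without a $K_5$ minor, and many others, such as the graphs $K_{5,n}$.

Our starting point is the rank formula recalled in Theorem \ref{t:dress}. It was obtained for the $C^1_2$-cofactor matroid by Clinch, Jackson and Tanigawa \cite{cjt1}, \cite{cjt2}, and it applies to rigidity by the proof of Graver's maximality conjecture in the recent preprint \cite{graver}. All three theorems depend on that preprint, through Theorem \ref{t:dress} only. The formula expresses $r(G)$ in terms of a family of cliques whose edges need not be present in $G$, and our task is to show that such a family nevertheless forces genus, or a particular minor, in $G$ itself. In Section \ref{s:clusters} we trim the family so that it splits $G$ into nonplanar pieces. In Section \ref{s:genus} we bound the Euler genus of a graph assembled from such pieces, and in Section \ref{s:minimal} we determine the minor-minimal flexible circuits. The theorems are deduced in Section \ref{s:main}, where the extremal examples are also given.

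There are several earlier results on rigidity and embeddings. Fogelsanger \cite{fog} proved that triangulated closed surfaces are 3-rigid, which gives the bound $3g$, in place of $g-1$, for the $(3,6)$-tight spanning subgraphs of a triangulation. Cruickshank, Kitson and Power \cite{ckp} showed that tightness suffices for a triangulated torus with one hole and noted that it does not suffice with two holes. Theorem \ref{t:torus} allows any number of holes. The proofs in \cite{ckp} and \cite{kas-pow} proceed by vertex splitting from an explicit list of base graphs, and Power \cite{pow} has studied the corresponding contraction-minimal graphs on other surfaces. No such lists are needed here.

Regarding minors, Nevo \cite{nev} proved that every dependent graph has a $K_5$ minor, and Theorem \ref{t:minor} is the counterpart for the dependencies that Maxwell's count does not detect. Flexible circuits with few vertices are classified in \cite{ggjn}, and 3-connected examples which are apex graphs are given in \cite{dgkns}.

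\section{Clusters and hinges}\label{s:clusters}

From now on we say rigid, sparse and tight for 3-rigid, $(3,6)$-sparse and $(3,6)$-tight. Graphs and their minors are simple, pairs of vertices are regarded as potential edges, and $K(X)$ is the complete graph on $X$. A \emph{circuit} is a dependent graph all of whose proper subgraphs are independent, and it is \emph{flexible} if it is not rigid. A rigid circuit with $n$ vertices has $3n-5$ edges, and the flexible circuits are precisely the sparse circuits. The \emph{closure} $\cl(G)$ is the graph on $V(G)$ whose edges are the pairs $e$ with $r(G+e)=r(G)$.

We use the following standard facts \cite{gss}, \cite{whi}.
\begin{itemize}
\item[(R1)] Complete graphs are rigid, $K_4$ is independent and $K_5$ is a circuit. A rigid graph with at least $4$ vertices is 3-connected.
\item[(R2)] Adding a vertex of degree $d\leq 3$ raises the rank by $d$, so a circuit has minimum degree at least $4$. The union of two rigid graphs with at least $3$ common vertices is rigid.
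\item[(R3)] Rank is additive over connected components. If $G_1,G_2$ have exactly two common vertices, and both contain the edge between them, then $r(G_1\cup G_2)=r(G_1)+r(G_2)-1$.
\end{itemize}

The vertex set of a rigid subgraph of $\cl(G)$ is a clique of $\cl(G)$. A \emph{cluster} of $G$ is a maximal clique of $\cl(G)$ with at least $5$ vertices. By (R2), a clique of $\cl(G)$ with $3$ vertices in a cluster is contained in that cluster. In particular two clusters share at most $2$ vertices.

Let $\X$ be a family of vertex sets and let $d(h)$ be the number of members containing a pair $h$. The pair is a \emph{hinge} if $d(h)\geq 2$, and $H(\X)$ denotes the set of hinges. Put
\[
\eta(\X)=\sum_{h\in H(\X)}(d(h)-1),\qquad
\val(\X)=\sum_{X\in\X}(3|X|-6)-\eta(\X).
\]
We say that a graph is \emph{cyclic} if it is a nonempty union of circuits.

\begin{thm}[\cite{cjt1}, \cite{cjt2}, \cite{graver}]\label{t:dress}
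Let $G$ be a cyclic graph and let $\X^*$ be its family of clusters. Then every edge of $G$ lies in a cluster, $r(G)=\val(\X^*)$, and the clusters can be ordered so that each has at most $4$ vertices in the union of its predecessors.
\end{thm}

For the cofactor matroid this is contained in Theorems 6.1 and 6.3 of \cite{cjt2} and their proofs; see also \cite[Theorem 4.3]{survey}. By \cite{cjt1} that matroid is the unique maximal abstract 3-rigidity matroid, and by \cite{graver} so is the generic rigidity matroid. The two are therefore equal.

A cluster need not be responsible for any nonplanarity in $G$, and for this reason we pass to a smaller family.

\begin{definition}
A \emph{cover} of a cyclic graph $G$ is a family $\X$ of sets of size at least $3$, contained in distinct clusters, such that every edge of $G$ lies in a member and $\val(\X)=r(G)$. A cover is \emph{reduced} if $\sum_{X\in\X}|X|$ is as small as possible. The \emph{pieces} of a cover are the induced graphs $C_X=(G\cup H(\X))[X]$, for $X\in\X$.
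\end{definition}

Reduced covers exist by Theorem \ref{t:dress}. Suppose that $\Y$ is a subfamily of a cover and that $J$ is a graph on $V(G)$ each of whose edges lies in a member of $\Y$. Then
\begin{equation}\label{e:upper}
r(J)\ \leq\ \sum_{X\in\Y} r\big((J\cup H(\Y))[X]\big)-\eta(\Y)\ \leq\ \val(\Y).
\end{equation}
Indeed, take the graphs $(J\cup H(\Y))[X]$ in the order inherited from Theorem \ref{t:dress}. The edges that one of them shares with its predecessors span at most $4$ vertices and so are independent. The sizes of these edge sets sum to $\eta(\Y)$, and \eqref{e:upper} follows from the submodularity of $r$.

\begin{lemma}\label{l:pieces}
Each piece of a reduced cover is nonplanar, $3$-connected and $4$-edge-connected.
\end{lemma}

\begin{proof}
Equality holds throughout \eqref{e:upper} for $J=G$ and $\Y=\X$, so each piece $C_X$ is rigid. Let $e$ be an edge of $C_X$ which is not a hinge. Then $e\in E(G)$ and $r(G-e)=r(G)$, and so \eqref{e:upper} for $J=G-e$ shows that $C_X-e$ is rigid. Thus an edge of $C_X$ which lies in no circuit of $C_X$ is a hinge.

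If $C_X$ were independent then all of its $3|X|-6$ edges would be hinges. Discarding $X$ would leave the value unchanged and every edge of $G$ in some member, contrary to minimality. Hence $C_X$ has at least $3|X|-5$ edges. It is therefore nonplanar, $|X|\geq 5$, and $C_X$ is 3-connected by (R1). Similarly, if $x$ had degree $3$ in $C_X$ then its three edges would be hinges, by (R2), and replacing $X$ by $X-x$ would give a smaller cover. So the minimum degree is at least $4$.

It follows that an edge cut with one or two vertices on one side has at least $4$ edges. If both sides have at least $3$ vertices then deleting the cut leaves rank at most $3|X|-12$, and so the cut has at least $6$ edges.
\end{proof}

To bound the number of hinges we use Fogelsanger's theorem \cite{fog}, for which see also \cite[Theorem 3.14]{cjt3}. Call a set of triples a \emph{2-cycle} if every pair lies in an even number of them. The theorem states that the graph formed by the pairs in the triples of a minimal nonempty 2-cycle is rigid.

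\begin{lemma}\label{l:hinges}
Let $\Y$ be a nonempty subfamily of a cover for which the graph $\Gamma=\bigcup_{X\in\Y}K(X)$ is connected, with $n$ vertices. Then
\[
\eta(\Y)\leq\sum_{X\in\Y}(|X|-1)-(n-1).
\]
\end{lemma}

\begin{proof}
Consider a minimal nonempty 2-cycle each of whose triples lies in a member of $\Y$. Its graph is a rigid subgraph of $\cl(G)$, and so its vertices all belong to one cluster. A triple lies in at most one cluster, and so all the triples lie in the same member of $\Y$.

We claim that the cycle spaces of the graphs $K(X)$, over $\mathbb{Z}_2$, form a direct sum in the cycle space of $\Gamma$. Suppose that $\sum_X z_X=0$, with $z_X$ in the cycle space of $K(X)$, and write $z_X$ as the sum of the triangles on a set $Z_X$ of triples in $X$. The sets $Z_X$ are disjoint and their union is a 2-cycle. This union is a disjoint union of minimal 2-cycles, each contained in a single $Z_X$. Hence each $Z_X$ is a 2-cycle and $z_X=0$, as claimed. Comparing dimensions gives
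\[
\sum_{X\in\Y}\left(\binom{|X|}{2}-|X|+1\right)\leq\sum_{X\in\Y}\binom{|X|}{2}-\eta(\Y)-n+1,
\]
which is the required inequality.
\end{proof}

\section{Attachment moves and Euler genus}\label{s:genus}

The Euler genus $\eg(L)$ of a graph $L$ is the least Euler genus of a closed surface in which $L$ embeds. It does not increase on taking minors, and it is additive over components and over blocks \cite[Section 4.4]{moh-tho}. We also need Richter's theorem \cite{ric}: if $L_1,L_2$ are connected graphs with exactly two common vertices $u,v$, which are adjacent in neither graph, then
\[
\eg(L_1\cup L_2)=\min\{\eg(L_1+uv)+\eg(L_2+uv),\ \eg(L_1)+\eg(L_2)+2\}.
\]

To allow for disconnected graphs we put $\chi(L)=2c(L)-\eg(L)$, where $c(L)$ is the number of components. Deleting an edge does not decrease $\chi$.

\begin{lemma}\label{l:glue}
(i) If $L_1,L_2$ have exactly one common vertex then $\chi(L_1\cup L_2)=\chi(L_1)+\chi(L_2)-2$.

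(ii) If they have exactly two common vertices $u,v$, adjacent in neither graph, then
\[
\chi(L_1\cup L_2)\leq\max\{\chi(L_1+uv)+\chi(L_2+uv)-2,\ \chi(L_1)+\chi(L_2)-4\}.
\]
\end{lemma}

\begin{proof}
Part (i) is additivity over blocks. If $u,v$ are joined by a path in both graphs then (ii) follows from Richter's theorem. Otherwise they lie in different components of $L_1$, say, and two applications of (i) give $\chi(L_1\cup L_2)=\chi(L_1)+\chi(L_2)-4$.
\end{proof}

The pieces of a cover contain hinges which may be absent from $G$. We therefore work with a quantity that allows edges to be deleted at unit cost, namely
\[
\mu(L)=\max\{\chi(L-S)-|S| : S\subseteq E(L)\}.
\]

\begin{lemma}\label{l:base}
If $C$ is nonplanar and $4$-edge-connected then $\mu(C)\leq 1$.
\end{lemma}

\begin{proof}
We have $\chi(C)\leq 1$. If $S\neq\emptyset$ and $C-S$ is connected then $\chi(C-S)-|S|\leq 2-1$. If $C-S$ has $q\geq 2$ components then $|S|\geq 2q\geq\chi(C-S)$.
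\end{proof}

The next lemma gives the effect on $\mu$ of attaching a piece at $t$ vertices and then deleting $k$ hinges. Define
\[
w(t,0)=2-t,\qquad w(t,1)=3-t,\qquad w(t,k)=5-t-k\quad(k\geq 2).
\]

\begin{lemma}\label{l:attach}
Let $L$ be a graph, let $C$ be a nonplanar, $3$-connected, $4$-edge-connected graph, and suppose that $T=V(L)\cap V(C)$ has $t\geq 1$ elements. Let $A$ be a set of $k$ edges of $C[T]$ which contains $E(L)\cap E(C)$. Then
\[
\mu\big((L\cup C)-A\big)\leq\mu(L)-w(t,k).
\]
\end{lemma}

\begin{proof}
Let $S\subseteq E(L)\setminus A$ and $R\subseteq E(C)\setminus A$, and put $L_0=L-A-S$ and $C_0=C-A-R$. We must show that
\begin{equation}\label{e:goal}
\chi(L_0\cup C_0)\leq\mu(L)+|S|+|R|-w(t,k).
\end{equation}
For $A'\subseteq A$ the definition of $\mu$ and Lemma \ref{l:base} give
\begin{equation}\label{e:sides}
\begin{split}
\chi(L_0+A')&\leq\mu(L)+|S|+k-|A'|,\\
\chi(C_0+A')&\leq 1+|R|+k-|A'|.
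\end{split}
\end{equation}
If $(t,k)$ is $(1,0)$ or $(2,1)$ then $w(t,k)=1$, and \eqref{e:goal} follows from Lemma \ref{l:glue} and \eqref{e:sides}, taken with $A'=\emptyset$ and with $A'=A$.

In the remaining cases let $q$ be the number of components of $C_0$ that are disjoint from $T$. Say that $A'\subseteq A$ is \emph{routable} if it is empty, or if its edges have a common end $z$ and some component of $C_0-T$ is adjacent in $C_0$ to every end of every edge of $A'$. Contracting this component into $z$ shows that $L_0+A'$ is a minor of $L_0\cup C_0$. Also $c(L_0\cup C_0)\leq c(L_0+A')+q$, and so $\chi(L_0\cup C_0)\leq\chi(L_0+A')+2q$. By \eqref{e:sides} it is enough to find a routable set with
\begin{equation}\label{e:route}
|A'|+|R|-2q\geq\theta,\qquad\text{where }\theta=k+w(t,k).
\end{equation}
Here $\theta=\min\{k,2\}$ if $t=3$ and $k\geq 1$, while $\theta=1$ if $t=4$ and $k\geq 2$. In all the other remaining cases $\theta\leq 0$.

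Suppose that $q\geq 1$. At least $4$ edges of $C$ leave each of the $q$ components, at least $4$ leave the complement of their union, and all these edges belong to $R$. Thus $|R|\geq 2q+2$ and we may take $A'=\emptyset$. The same choice works if $q=0$ and $|R|\geq\theta$. This leaves three cases, each with $q=0$. Note that $C$ has at least $5$ vertices and minimum degree at least $4$, and that when $t\geq 3$ each component of $C-T$ has at least $3$ neighbours in $T$.

\emph{Case 1: $t=3$, $k\geq 1$ and $R=\emptyset$.} There is a component of $C-T$, and it is adjacent to all of $T$. So any $\min\{k,2\}$ edges of $A$ form a routable set.

\emph{Case 2: $t=3$, $k\geq 2$ and $|R|=1$.} Write $T=\{z,a,b\}$ with $za,zb\in A$. In $C$ the vertex $z$ has at least two neighbours outside $T$, and so it is adjacent in $C_0$ to a component $K$ of $C_0-T$. The graph $C-z$ is 2-connected and so $C-z-R$ is connected. Hence $K$ is adjacent in $C_0$ to $a$ or $b$, and one of $\{za\}$, $\{zb\}$ is routable.

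\emph{Case 3: $t=4$, $k\geq 2$ and $R=\emptyset$.} Each vertex of $T$ has a neighbour outside $T$. Let $ab\in A$ and suppose that $\{ab\}$ is not routable. Then a component of $C-T$ adjacent to $a$ is adjacent to all of $T-b$, and a component adjacent to $b$ is adjacent to all of $T-a$. Any other edge of $A$ lies in $T-a$ or $T-b$ and so forms a routable set.

In each case \eqref{e:route} holds.
\end{proof}

Let $X_1,\dots,X_m$ be a list of members of a cover. We write $t_i$ for the number of vertices of $X_i$ that lie in an earlier member, and $k_i$ for the number of pairs in $X_i$ that lie in an earlier member.

\begin{prop}\label{p:genus}
Let $G$ be a connected cyclic graph with a reduced cover $X_1,\dots,X_m$, listed so that $t_i\geq 1$ for $i\geq 2$. Then
\[
\eg(G)\geq 1+\sum_{i=2}^m w(t_i,k_i).
\]
\end{prop}

\begin{proof}
Let $L_i=(C_{X_1}\cup\dots\cup C_{X_i})-H(\{X_1,\dots,X_i\})$ and let $A_i$ be the set of pairs counted by $k_i$. These pairs are hinges of the cover and so are edges of $C_{X_i}$. They include all the common edges of $L_{i-1}$ and $C_{X_i}$, and $L_i=(L_{i-1}\cup C_{X_i})-A_i$. Lemmas \ref{l:pieces}, \ref{l:base} and \ref{l:attach} now give $\mu(L_m)\leq 1-\sum_{i\geq 2}w(t_i,k_i)$. Since $L_m$ is a spanning subgraph of $G$ we have $2-\eg(G)=\chi(G)\leq\chi(L_m)\leq\mu(L_m)$.
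\end{proof}

\section{The minimal flexible circuits}\label{s:minimal}

A flexible circuit is \emph{minimal} if none of its proper minors is a flexible circuit. In this section we show that the double banana is the only one. The first lemma is of the same kind as the results on vertices of low degree in \cite{cjt1} and \cite{cjt2}. We derive it from Theorem \ref{t:dress}.

\begin{lemma}\label{l:lowdegree}
Let $v$ be a vertex of degree at most $5$ in a circuit $G$, with neighbour set $N$. Then $N\cup\{v\}$ is contained in a cluster, and
\begin{equation}\label{e:link}
r\big((G-v)\cup K(N)\big)=r(G-v)+|N|-4.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\cl(G)$. Since $G$ is a circuit,
\begin{equation}\label{e:four}
r(F)=r(G-v)+|N|-1\leq r(F-v)+4.
\end{equation}
Suppose that $v$ lies in distinct clusters $X$ and $Y$, and fix a generic placement $p$. Let $U$ be the space of infinitesimal flexes of $F-v$ that vanish on $X-v$, and let $U'$ be the space of infinitesimal flexes of $F$ that vanish on $X$. Their dimensions are $\dof(F-v)$ and $\dof(F)$, and restriction identifies $U'$ with a subspace of $U$. Each $u\in U$ agrees on the clique $Y-v$ with a unique infinitesimal isometry $\sigma_u$ of $\bR^3$. For $u\in U'$ we have $\sigma_u(p(v))=0$. Moreover $\sigma_u\neq 0$ for some $u\in U'$, since $X\cup Y$ is not a clique of $F$.

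The space $\Sigma=\{\sigma_u:u\in U\}$ is defined over the field $\mathbb{K}$ generated by the coordinates of the vertices other than $v$. Let $\Sigma_0$ be a subspace of dimension at most $2$ which is defined over $\mathbb{K}$. A nonzero infinitesimal isometry vanishes on at most a line. So the points at which evaluation fails to be injective on $\Sigma_0$ form an algebraic set over $\mathbb{K}$ of dimension at most $2$, and this set does not contain $p(v)$. Evaluation at $p(v)$ is not injective on $\Sigma$, so $\dim\Sigma\geq 3$, and hence this evaluation has rank at least $2$. It follows that $\dof(F)\leq\dof(F-v)-2$, that is, $r(F)\geq r(F-v)+5$. This contradicts \eqref{e:four}.

Thus $v$ lies in only one cluster, and by Theorem \ref{t:dress} this cluster contains $N$. Finally, $r(F)=r(G\cup K(N))=r((G-v)\cup K(N))+3$, and with \eqref{e:four} this gives \eqref{e:link}.
\end{proof}

\begin{lemma}\label{l:twocut}
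Let $v$ be a vertex of degree at most $5$ in a minimal flexible circuit $G$. Then there are nonadjacent neighbours $a,b$ of $v$ and a rigid circuit $D\subseteq G-v+ab$ containing $ab$, such that every edge of $G$ which meets $V(D)\setminus\{a,b\}$ belongs to $D$. In particular $\{a,b\}$ separates $G$.
\end{lemma}

\begin{proof}
Let $N$ be the neighbour set of $v$, let $X$ be the cluster containing $N\cup\{v\}$, and let $G_0$ be the independent graph $G-v$. If we add to $G_0$ some pairs in $N$ with a common vertex $a$ then we obtain a subgraph of $G/va$. By minimality all the circuits of such a graph are rigid.

Call a nonadjacent pair $e$ in $N$ \emph{linked} if it is an edge of $\cl(G_0)$, and \emph{free} otherwise. For a linked pair $e$ let $D_e$ be the unique circuit in $G_0+e$. It contains $e$ and is rigid. Put
\[
W=G_0[X-v]\cup\bigcup_{e\text{ linked}}(D_e-e).
\]
Every pair in $N$ which is not free is an edge of $\cl(W)$. We claim that
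\begin{equation}\label{e:W}
r(W\cup K(N))\leq r(W)+|N|-4.
\end{equation}

This is clear if there are no free pairs, and so by \eqref{e:link} we may assume that $|N|=5$. Let $e,f$ be distinct free pairs with a common vertex. By \eqref{e:link} the graph $G_0+e+f$ contains a circuit, and this circuit contains both $e$ and $f$. It is a rigid subgraph of $\cl(G)$ with $3$ vertices in $X$, and so all its vertices lie in $X$. Hence $\cl(W+e)=\cl(W+f)$. Now the graph of free pairs, on the $5$ vertices of $N$, has at most two components with edges, and if it has two then one is a single edge. So there is a free pair $e$ for which $\cl(W+e)$ contains all but at most one of the edges of $K(N)$. Since $K_5$ is a circuit it contains them all, and \eqref{e:W} follows.

By \eqref{e:W}, adding $v$ and its $|N|$ edges to $W$ raises the rank by at most $|N|-1$. The resulting subgraph of $G$ is dependent and so is equal to $G$. Thus $G$ is the union of $G[X]$ and the graphs $D_e-e$.

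As $G$ is flexible, $X\neq V(G)$. So there is a linked pair $e=ab$ for which $P=V(D_e)\setminus X$ is nonempty. The set $V(D_e)$ is a clique of $\cl(G)$ and therefore meets $X$ only in $a$ and $b$. If a vertex $y\in P$ belonged to $D_f$, for another linked pair $f$, then $y$ would be adjacent in $\cl(G)$ to the ends of both $e$ and $f$. These include $3$ vertices of $X$, which would force $y\in X$. Hence every edge of $G$ meeting $P$ belongs to $D=D_e$.
\end{proof}

\begin{prop}\label{p:banana}
Every flexible circuit has a double banana minor.
\end{prop}

\begin{proof}
It suffices to consider a minimal flexible circuit $G$. Being sparse, $G$ has a vertex of degree at most $5$. Let $e=ab$ and $D_1$ be the pair and the rigid circuit given by Lemma \ref{l:twocut}, let $P=V(D_1)\setminus\{a,b\}$, and let $D_2=G-P+e$. By (R3),
\[
r(D_1)+r(D_2)-1=r(G+e)=r(G)=|E(D_1)|+|E(D_2)|-3,
\]
and so $D_2$ is dependent. It contains a circuit $D'$, necessarily through $e$. By circuit elimination $(D_1\cup D')-e$ is dependent and so is equal to $G$. Thus $D_2=D'$ is a circuit. It is a proper minor of $G$, obtained by contracting the connected set $P$ into $a$, and so it is rigid.

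The graphs $D_1-e$ and $D_2-e$ are now rigid and hence 3-connected, so $\{a,b\}$ is the only separating pair of $G$. By Lemma \ref{l:twocut}, every vertex of degree at most $5$ in $G$ is adjacent to both $a$ and $b$.

Let $D$ be $D_1$ or $D_2$, let $J=D-a-b$, and let $Q$ be the set of vertices of $J$ with degree at most $5$ in $D$. Both $a$ and $b$ have degree at least $|Q|+1$ in $D$. Since $D$ has $3|V(D)|-5$ edges and minimum degree at least $4$,
\[
10=\sum_{x\in V(D)}(6-\deg_D x)\leq 2|Q|+2(5-|Q|)=10.
\]
So $a$ and $b$ have degree exactly $|Q|+1$. Thus $|Q|\geq 3$, and no vertex of $J-Q$ is adjacent to $a$ or $b$.

We claim that $J$ has three disjoint, connected, pairwise adjacent sets of vertices, each meeting $Q$. In a 2-connected graph any three vertices can be placed one in each of three such sets, as one sees by taking a cycle through two of them and, if necessary, a 2-fan from the third to the cycle. So suppose that $J$ is not 2-connected. It is connected with minimum degree at least $2$, and so it has at least two end blocks, all of them 2-connected. Let $B$ be an end block, with cut vertex $z$. Then $B-z$ contains two vertices $x,y$ of $Q$, since otherwise $z$ and at most one further vertex would separate the rest of $B$ from $a$ in the 3-connected graph $D$. Choose three sets in $B$ for $x,y,z$, and enlarge the last by a path from $z$, avoiding $B-z$, to a vertex of $Q$ in another end block. This proves the claim.

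Contracting the three sets, in both $D_1$ and $D_2$, gives two disjoint triangles whose vertices are all adjacent to $a$ and $b$. This is a double banana minor of $G$.
\end{proof}

\section{Sparsity and 3-rigidity}\label{s:main}

We now compare the sum in Proposition \ref{p:genus} with the Maxwell count. For a nonempty subfamily $\Y$ of a cover, whose union has $n$ vertices, put
\[
\delta(\Y)=3n-6-\val(\Y).
\]
For the whole cover this is $\dof(G)$. Regard two members as adjacent if they share a hinge, and call the resulting connected components the \emph{hinge components} of the cover. The value of a cover is the sum of the values of its hinge components.

A hinge component $\Y$ can be listed as $X_1,\dots,X_m$, starting from any member, so that $k_i\geq 1$ for $i\geq 2$. For such a list $n=\sum|X_i|-\sum t_i$ and $\eta(\Y)=\sum k_i$. Hence $\delta(\Y)=\sum_{i\geq 2}(6-3t_i+k_i)$, while Lemma \ref{l:hinges} says that
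\[
\gamma(\Y):=\sum_{i\geq 2}(t_i-1-k_i)\geq 0.
\]
Comparing term by term with the definition of $w$ we obtain
\begin{equation}\label{e:identity}
\sum_{i=2}^m w(t_i,k_i)=\delta(\Y)+2\gamma(\Y)+|\{i:k_i\geq 2\}|\ \geq\ \delta(\Y).
\end{equation}

\begin{thm}\label{t:circuit}
If $G$ is a circuit then $\dof(G)\leq\eg(G)-1$. If equality holds and $G$ is flexible then $G$ is not $3$-connected.
\end{thm}

\begin{proof}
Let $\X$ be a reduced cover, with hinge components $\Y_1,\dots,\Y_l$, and let $E_j$ be the set of edges of $G$ that lie in members of $\Y_j$. By \eqref{e:upper} each value $\val(\Y_j)$ is positive and is at least $r(E_j)$. If $l\geq 2$ then $r(E_j)<r(G)$, so each $E_j$ is a proper subset of the circuit and is independent. This gives $|E(G)|\leq\sum_j\val(\Y_j)=r(G)$, a contradiction.

Thus $l=1$, and the inequality follows from Proposition \ref{p:genus} and \eqref{e:identity}. In the case of equality we have $k_i=1$ for all $i\geq 2$ and $\gamma(\X)=0$, and hence $t_i=2$ for all $i\geq 2$. If $G$ is flexible then $m\geq 2$, and the two vertices that $X_m$ shares with its predecessors separate $G$.
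\end{proof}

\begin{proof}[Proof of Theorem \ref{t:genus}]
Let $s(G)=|E|-r(G)$. This number is additive over components, and it is unchanged by deleting isolated vertices and edges that lie in no circuit. Euler genus is also additive, and so it suffices to show that $s(G)\leq\eg(G)-1$ when $G$ is sparse, connected and cyclic.

Let $\X$ be a reduced cover with hinge components $\Y_1,\dots,\Y_l$, ordered so that each after the first has a vertex in common with an earlier one. Let $n_j$ be the number of vertices in the union of $\Y_j$, and put
\[
\pi=\sum_j n_j-|V|,\qquad\Delta=\sum_j\delta(\Y_j).
\]
Then $\delta(\X)=\Delta+6(l-1)-3\pi$.

List $\X$ one hinge component at a time, in the manner above, starting $\Y_j$, for $j\geq 2$, with a member that meets an earlier component. These $l-1$ starting members have $k_i=0$ and contribute $2-t_i$ to the sum in Proposition \ref{p:genus}. The numbers $k_i$ are the same as in the separate lists, while the numbers $t_i$ exceed those of the separate lists by $\pi$ in total. Since $w(t+1,k)=w(t,k)-1$, Proposition \ref{p:genus} and \eqref{e:identity} give
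\begin{equation}\label{e:mean}
\eg(G)-1\geq\Delta+2(l-1)-\pi=\tfrac23\Delta+\tfrac13\delta(\X).
\end{equation}
By sparsity, $|E|\leq 3|V|-6$ and $|E|\leq\sum_j(3n_j-6)$. Subtracting $r(G)=\sum_j\val(\Y_j)$ from these inequalities gives $s(G)\leq\delta(\X)$ and $s(G)\leq\Delta$. So $s(G)\leq\eg(G)-1$ by \eqref{e:mean}. The final assertion of the theorem is verified in Example \ref{e:bananas}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torus}]
An independent graph is sparse and its tight subgraphs are rigid, so the conditions are necessary by (R1). Conversely, if $G$ is sparse and dependent then it contains a flexible circuit $D$, and $\eg(D)\leq 2$. By Theorem \ref{t:circuit}, $\dof(D)=1$ and $D$ is not 3-connected. Also $D$ is tight, since $|E(D)|=r(D)+1=3|V(D)|-6$. This proves the statement on independence. The other statement follows because a graph is minimally rigid exactly when it is tight and independent.
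\end{proof}

\begin{proof}[Proof of Theorem \ref{t:minor}]
A sparse dependent graph contains a flexible circuit and so, by Proposition \ref{p:banana}, has a double banana minor. Both equivalences follow.
\end{proof}

For the examples we use the following construction. Let $J_1,J_2$ be graphs that meet in a single edge $e$ and are embedded in surfaces $\M_1,\M_2$. Cutting both surfaces open along $e$ and gluing the two boundaries gives an embedding of $J_1\cup J_2$, with $e$ doubled, in the connected sum of $\M_1$ and $\M_2$. Deleting a copy of $e$ merges a face of $J_1$ incident to $e$ with a face of $J_2$ incident to $e$. We refer to this as \emph{summing along $e$}.

\begin{example}\label{e:bananas}
The graph $B_g$ has $3g+2$ vertices and $9g$ edges. It is tight, since a subgraph missing $u$ or $v$ is planar, while a subgraph containing both has at most $3$ edges for each further vertex. The graph $B_g+uv$ consists of $g$ copies of $K_5$ with a common edge, and this edge lies in $\cl(B_g)$. By (R3) we have $r(B_g)=8g+1$, and so $\dof(B_g)=g-1$.

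We show that $B_g$ embeds in every closed surface of Euler genus $g$. In the nonorientable case, sum $g$ projective plane embeddings of $K_5$ along $uv$. In the orientable case $g$ is even and, summing again, it is enough to embed $B_2+uv$ in the torus. Draw a wheel with rim $a,c,b,d$ in a disc and complete it to $K_5$ by running $ab$ and $cd$ around the torus in the two standard directions. The face outside the disc has boundary walk
\[
a,\ c,\ d,\ a,\ b,\ d,\ c,\ b.
\]
Place a triangle $y_1y_2y_3$ in this face. Join $y_1$ to the first $a$ and the first $c$, join $y_2$ to the first $c$ and the second $a$, and join $y_3$ to the second $a$ and the second $c$. This is an embedding of $B_2+uv$, with $uv=ac$.
\end{example}

\begin{example}\label{e:three}
Let $K$ be a copy of $K_5$, attach further copies $K'$ and $K''$ along the edges $ac$ and $ab$ of $K$, and delete these two edges. The resulting graph $G_0$ has $11$ vertices, $26$ edges and, by (R3), rank $25$. It is a circuit, since the self-stresses of the three copies combine to give a self-stress with support $G_0$. Let $G=G_0+xy$, where $x$ and $y$ are vertices of $K'$ and $K''$ outside $K$. Rotating $K'$ about $ac$ changes the distance from $x$ to $y$, and so $r(G)=26$ and $G_0$ is the only circuit in $G$.

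It follows that $G$ is tight and not rigid, and that its other tight subgraphs are independent and hence rigid. Also $G$ is 3-connected, since the only separating pairs of $G_0$ are $\{a,c\}$ and $\{a,b\}$, and neither separates $G$. So $G$ satisfies the counting and connectivity conditions of Theorem \ref{t:torus}.

Embed $K$ in the projective plane with $ab$ and $ac$ on a common face, and sum along these edges with projective plane embeddings of $K'$ and $K''$. Alternatively, embed $K\cup K'$ in the torus as in Example \ref{e:bananas}, where $ab$ lies on a face with $y_1$, and sum along $ab$ with a torus embedding of $K''$. In both cases some face of $G_0$ contains suitable vertices $x$ and $y$. Thus $G$ embeds in the nonorientable surface of Euler genus $3$ and in the double torus, and hence in every closed surface of Euler genus at least $3$.
\end{example}

\begin{thebibliography}{99}

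\bibitem{cjt1} K. Clinch, B. Jackson and S. Tanigawa, Abstract 3-rigidity and bivariate $C_2^1$-splines I: Whiteley's maximality conjecture, Discrete Analysis 2022:2.

\bibitem{cjt2} K. Clinch, B. Jackson and S. Tanigawa, Abstract 3-rigidity and bivariate $C_2^1$-splines II: Combinatorial characterization, Discrete Analysis 2022:3.

\bibitem{survey} J. Cruickshank, B. Jackson, T. Jord\'an and S. Tanigawa, Rigidity of graphs and frameworks: a matroid theoretic approach, arXiv:2508.11636.

\bibitem{cjt3} J. Cruickshank, B. Jackson and S. Tanigawa, Global rigidity of triangulated manifolds, arXiv:2204.02503.

\bibitem{ckp} J. Cruickshank, D. Kitson and S. C. Power, The generic minimal rigidity of a partially triangulated torus, arXiv:1509.00711.

\bibitem{dgkns} S. Dewar, G. Grasegger, E. Kastis, A. Nixon and B. Servatius, Rigidity of nearly planar classes of graphs, arXiv:2402.17499.

\bibitem{fog} A. Fogelsanger, The generic rigidity of minimal cycles, PhD thesis, Cornell University, 1988.

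\bibitem{glu} H. Gluck, Almost all simply connected closed surfaces are rigid, in Geometric Topology, Lecture Notes in Math. 438, Springer, 1975, 225--239.

\bibitem{ggjn} G. Grasegger, H. Guler, B. Jackson and A. Nixon, Flexible circuits in the $d$-dimensional rigidity matroid, J. Graph Theory 100 (2022), 315--330; corrigendum, ibid. 103, 307--308.

\bibitem{gss} J. Graver, B. Servatius and H. Servatius, Combinatorial Rigidity, Graduate Studies in Mathematics 2, Amer. Math. Soc., 1993.

\bibitem{kas-pow} E. Kastis and S. C. Power, Projective plane graphs and 3-rigidity, arXiv:2003.05514.

\bibitem{moh-tho} B. Mohar and C. Thomassen, Graphs on Surfaces, Johns Hopkins University Press, 2001.

\bibitem{nev} E. Nevo, On embeddability and stresses of graphs, Combinatorica 27 (2007), 465--472.

\bibitem{pow} S. C. Power, Partial triangulations of surfaces with girth constraints, arXiv:2309.10638.

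\bibitem{ric} R. B. Richter, On the Euler genus of a 2-connected graph, J. Combin. Theory Ser. B 43 (1987), 60--69.

\bibitem{whi} W. Whiteley, Some matroids from discrete applied geometry, in Matroid Theory, Contemp. Math. 197, Amer. Math. Soc., 1996, 171--311.

\bibitem{graver} \emph{A proof of Graver's maximality conjecture}, preprint, December 2026, arXiv:2612.32313.

\end{thebibliography}

\end{document}
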